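\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The order of growth of the Perron--Frobenius degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Lind, every Perron number $\lambda$ is the spectral radius of an integral primitive matrix. Let $d$ be the degree of $\lambda$, and let $\rho\lambda$ be the largest modulus of its other conjugates. We prove that for $\lambda\geq2$ the matrix can be taken of dimension $O(d/\sqrt{1-\rho})$, and that this is optimal in $d$ and $\rho$ simultaneously. For $\lambda<2$ the bound holds with an extra factor $\log\frac{2\lambda}{\lambda-1}$. The previous bound, due to Yazdi, was exponential in $d^2$ and depended on the number field. In particular, a Pisot number of degree $d$ is realised in dimension $O(d)$. This answers two questions of Yazdi.
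\end{abstract}

\maketitle

\section{Introduction}

A \emph{Perron number} is a real algebraic integer $\lambda\geq1$ whose other Galois conjugates all have modulus less than $\lambda$. A non-negative square matrix is \emph{irreducible} if its directed graph is strongly connected, and \emph{primitive} if moreover the cycle lengths have no common factor. Lind \cite{Lin} showed that the spectral radii of integral primitive matrices are exactly the Perron numbers. We ask how large such a matrix has to be. In dynamical terms, we ask for the number of vertices needed to present a mixing edge shift of entropy $\log\lambda$.

\begin{definition}
Let $\lambda$ be a Perron number with conjugates $\lambda_1=\lambda,\lambda_2,\dots,\lambda_d$, where $d\geq2$. Its \emph{spectral ratio} is $\rho=\max_{i\geq2}|\lambda_i|/\lambda$. Its \emph{Perron--Frobenius degree} $d_{PF}(\lambda)$ is the smallest dimension of an integral primitive matrix of spectral radius $\lambda$. Allowing all irreducible matrices defines $d_{PF}^{irr}(\lambda)$.
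\end{definition}

Thus $d\leq d_{PF}^{irr}(\lambda)\leq d_{PF}(\lambda)$. For $d\geq3$, Yazdi \cite[Theorem 1.3]{Yaz2} proved
\begin{equation}\label{old}
d_{PF}^{irr}(\lambda)\leq\Big(\frac{8d}{1-\rho}\Big)^{d^2}\min\big\{\tau_{\min}(\mathcal O_{\mathbb K})^{d/2},\ |D_{\mathbb K}|^{1/2}\big\},
\end{equation}
where $\tau_{\min}(\mathcal O_{\mathbb K})$ and $D_{\mathbb K}$ are the minimal Hermite-like thickness and the discriminant of $\mathbb K=\mathbb Q(\lambda)$. He asked whether there is a bound in terms of $d$ and $\rho$ alone, and expected that there is none \cite[Question 5.2]{Yaz2}. We show that there is one, and that it is linear in $d$.

\begin{thm}\label{upper}
There is an absolute constant $C$ such that every Perron number $\lambda$ of degree $d\geq2$ and spectral ratio $\rho$ satisfies
\[ d_{PF}(\lambda)\leq\frac{Cd}{\sqrt{1-\rho}}\,\log\frac{2\lambda}{\lambda-1}. \]
\end{thm}

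The logarithm is at most $\log4$ when $\lambda\geq2$. The constant $C$ is effective, but we have not computed it. The main factor cannot be improved, even for irreducible matrices.

\begin{thm}\label{lower}
For every $d\geq3$ and $\rho\in(0,1)$, there are arbitrarily large Perron numbers $\lambda$ of degree $d$ and spectral ratio at most $\rho$ with
\[ d_{PF}^{irr}(\lambda)\geq\frac{d}{300\sqrt{1-\rho}}. \]
\end{thm}

The two theorems, together with the lower bounds \eqref{gap} and \eqref{dimitrov} for $\log\lambda$, give the following.

\begin{cor}\label{extremal}
For $d\geq3$, let $B(d,\rho)$ be the supremum of $d_{PF}(\lambda)$ over the Perron numbers of degree $d$ and spectral ratio at most $\rho$. For an absolute constant $C'$,
\[ \frac{d}{300\sqrt{1-\rho}}\leq B(d,\rho)\leq\frac{C'd}{\sqrt{1-\rho}}\,\log\min\Big\{d,\frac2{1-\rho}\Big\}. \]
If the supremum is restricted to $\lambda\geq\lambda_0$, for any fixed $\lambda_0>1$, then its order is exactly $d/\sqrt{1-\rho}$. The same statements hold for $d_{PF}^{irr}$.
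\end{cor}

We do not know whether the logarithm is needed when $\lambda$ is close to $1$; see Question \ref{q:log}. For Pisot numbers we obtain $d_{PF}(\lambda)=O(d)$, which answers \cite[Question 5.4]{Yaz2}; see Example \ref{pisot}.

\subsection{Previous work}
Lind \cite{Lin} obtains his matrices from finitely generated semigroups that are invariant under multiplication by $\lambda$, and so do we. Thurston \cite{Thu} used the semigroup of all lattice points in an invariant cone, and \eqref{old} comes from counting its generators. Yazdi also bounds $d_{PF}$, up to a maximum over finitely many exceptional numbers \cite[Theorem 1.6]{Yaz2}. These are the upper bounds recorded in the recent survey \cite{RZ}, and we know of no better ones. In \cite{Yaz1} he gave a lower bound in terms of a single non-real conjugate, which shows that $d_{PF}$ is unbounded on cubic numbers. Theorem \ref{lower} rests on showing that the contributions of many conjugates add up.

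Boyle and Lind \cite{BL} showed that dimension two suffices if polynomial entries are allowed. Wang and Wilkinson \cite[Section 4]{WW} lift an integral matrix to a positive one with one extra generator, under a strong domination hypothesis on norms and angles.

Several ideas below come from the theory of non-negative \emph{real} matrices. Invariant polygons go back to Dmitriev--Dynkin \cite{DD} and Karpelevi\v c \cite{Kar}, and the polynomials of Step 1 are modelled on those describing Karpelevi\v c's boundary arcs. In positive realisation theory, Benvenuti, Farina and Anderson use one polygon per pole and absorb signs into a dominant pole. Czaja, Jaming and Matolcsi combine this with a delay construction of Hadjicostis; see \cite{CJM}. Our task is to make such constructions integral at no arithmetic cost.

\subsection{Idea of the proof}
We work in $\mathbb Z[x]$ instead of the ring of integers. We build monic real polynomials $b_0,\dots,b_n$, with $\deg b_j=j$, such that $b_n$ vanishes at $\lambda_2,\dots,\lambda_d$. In a weighted $\ell^1$ norm attached to this basis, multiplication by $x$ has norm less than $\lambda$. The sequence is assembled from blocks. For $\lambda\geq2$, each conjugate needs a block of length $O(1/\sqrt{1-\rho})$. For $\lambda$ near $1$ the blocks can be longer, but the conjugates are then nearly equidistributed, which keeps the total small; see \textbf{Steps 1--3}.

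Many leading coefficients of each $b_j$ are integers, and the weights grow geometrically. Rounding the remaining coefficients therefore barely changes the norm; see \textbf{Step 4}. This is why no covering radius appears. Finally we add a positive polynomial to each rounded basis vector and to its negative. With a few extra elements, these generate an invariant semigroup; see \textbf{Steps 5--7}.

\subsection{Plan of the paper}
Section \ref{sec:prelim} introduces blocks and proves the equidistribution estimates. Theorems \ref{upper} and \ref{lower} are proved in Sections \ref{sec:upper} and \ref{sec:lower}. Section \ref{sec:questions} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $X\ll Y$ if $X\leq CY$ for an absolute constant $C$, and $X\asymp Y$ if $X\ll Y\ll X$. Fix $\lambda$ as in Theorem \ref{upper}, with minimal polynomial $P$, and set
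\[ h=\log\lambda,\qquad \ell=\log\frac{2\lambda}{\lambda-1},\qquad \delta=\frac{1-\rho}{200},\qquad Q=\delta^{-1/2},\qquad r=\lambda e^{-\delta}. \]
Since $1\leq\prod|\lambda_i|\leq\lambda^d\rho^{d-1}$, we have
\begin{equation}\label{gap}
h\geq\frac{1-\rho}2=100\delta,\qquad\text{and so}\qquad r\geq\lambda^{0.99}.
\end{equation}
Dimitrov proved that a non-zero algebraic integer of degree $d$ that is not a root of unity has a conjugate of modulus at least $2^{1/(4d)}$; see \cite{Dim} or \cite[Theorem 4.1]{MS}. Hence
\begin{equation}\label{dimitrov}
dh\geq\tfrac14\log2.
\end{equation}

Let $K\geq400$ be a large absolute constant, and put
\[ L=\big\lceil Kh^{-1}\log(\lambda/\delta)\big\rceil,\qquad \Lambda=\lambda^L\geq(\lambda/\delta)^K\geq200^K. \]
Note that $L\geq\max\{400,1/h\}$ and $r^{L/2}\geq100/\delta$. We write $X\preceq Y$ if $X\leq\Lambda^{\varepsilon(K)}Y$, where $\varepsilon(K)$ depends only on $K$ and tends to $0$ as $K\to\infty$. Each of $\lambda$, $1/\delta$, $1/h$ and $L=h^{-1}\log\Lambda$ is $\preceq1$, as is any numerical constant. The value of $K$ is chosen so that the finitely many comparisons in Steps 4--6 hold. These do not involve the constants implied by $\ll$, which may depend on $K$.

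Finally, put $z_i=\lambda_i/\lambda$ and $t_i=1-|z_i|$. Let $\Delta_i(\theta)\in[0,\pi]$ be the angle between $z_i$ and $e^{\ii\theta}$, so that $|e^{\ii\theta}-z_i|\asymp t_i+\Delta_i(\theta)$. Let $H\in[1,2^d]$ be the sum of the absolute values of the coefficients of $\prod_{i=1}^d(z-z_i)$.

\subsection{Rounding polynomials}
Call a monic real polynomial of degree $j$ \emph{almost integral} if its coefficients in all degrees greater than $j-L$ are integers. This property is preserved by products, and by exact division by a monic integral polynomial. The next lemma is the nearest plane procedure of Babai \cite{Bab} in a triangular basis.

\begin{lem}\label{round}
Let $y$ be almost integral of degree $j$, and for $0\leq m\leq j-L$ let $p_m$ be a monic real polynomial of degree $m$. Then $y+\sum\varepsilon_mp_m\in\mathbb Z[x]$ for some real numbers $|\varepsilon_m|\leq1$.
\end{lem}

\begin{proof}
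For $m=j-L,\dots,0$ in turn, choose $\varepsilon_m$ to make the coefficient of $x^m$ an integer. This leaves the higher coefficients unchanged.
\end{proof}

\subsection{Chains and blocks}

\begin{definition}
A \emph{chain} of length $n$ consists of almost integral polynomials $b_0=1,b_1,\dots,b_n$ with $\deg b_j=j$, and positive weights $w_0=1,w_1,\dots,w_n$, such that the norm $\|\sum c_jb_j\|=\sum|c_j|w_j$ satisfies
\begin{equation}\label{contract}
\|xb_j\|\leq rw_j\qquad(j<n).
\end{equation}
It \emph{kills} the roots of $b_n$. It is a \emph{block} if $n\geq L$ and $w_j/w_l\geq\delta^2r^{(j-l)/2}$ for all $l\leq j$.
\end{definition}

The simplest block is the \emph{delay} $b_j=x^j$, $w_j=r^j$, of any length $n\geq L$. Two chains are concatenated by setting $b_{n+j}=b_nb'_j$ and $w_{n+j}=w_nw'_j$. The result is a chain, and it kills whatever either of them kills.

In a concatenation of blocks, the steps from $l$ to $j$ meet at most $2+(j-l)/L$ blocks. Since $\delta^{1/L}\geq\lambda^{-1/K}$, it follows that
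\begin{equation}\label{growth}
w_j/w_l\geq\delta^4\lambda^{0.49(j-l)}\quad(l\leq j),\qquad\text{and hence}\qquad\sum_{l\leq j-L}w_l\preceq\Lambda^{-0.49}w_j.
\end{equation}

\subsection{Distribution of the conjugates}\label{sec:distribution}
Assume in this subsection that $h\leq1/10$. Then $\ell\asymp\log(1/h)$, and $s:=h\ell$ lies in $[h,1]$. Call $\lambda_i$, for $i\geq2$, \emph{inner} if $t_i\geq s$ and \emph{outer} otherwise. Divide the circle into $\lceil1/s\rceil$ equal arcs, and let $m_I$ be the number of outer conjugates with argument in the arc $I$. The following is a version of the energy argument for points of small height; compare \cite{Bil,FR}.

\begin{lem}\label{energy}
If $h\leq1/10$, then
\[ \log H\ll d\ell\sqrt h,\qquad \sum_Im_I^2\ll d^2s,\qquad \sup_\theta\sum_{\lambda_i\text{ inner}}\frac{t_i}{(t_i+\Delta_i(\theta))^2}\ll\frac d{\sqrt s}. \]
\end{lem}

\begin{proof}
Expanding the squares shows that
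\begin{equation}\label{shrink}
|1-e^{-s}y|\geq e^{-s/2}|1-y|\qquad(|y|\leq1).
\end{equation}
Also $|1-z_i\bar z_j|\geq|z_i-z_j|$ and $\prod_{i\neq j}|\lambda_i-\lambda_j|\geq1$. So the power sums $u_k=\sum_{i=1}^dz_i^k$ satisfy
\begin{equation}\label{sums}
\sum_{k\geq1}\frac{e^{-sk}}k|u_k|^2=-\sum_{i,j}\log|1-e^{-s}z_i\bar z_j|\leq d^2\Big(\frac s2+h\Big)+d\ell\ll d^2s.
\end{equation}
Here each diagonal term is at most $-\log(1-e^{-s})\leq\ell$, and the last step uses \eqref{dimitrov}.

For $|z|=1$, inequalities \eqref{shrink}, \eqref{sums} and Cauchy--Schwarz give
\[ \log\prod_i|z-z_i|\leq\frac{ds}2+\sum_{k\geq1}\frac{e^{-sk}}k|u_k|\ll d\sqrt{s\ell}=d\ell\sqrt h. \]
This bounds every coefficient. Since $\log(d+1)\ll\sqrt d\ll d\sqrt h$, the first estimate follows.

Next consider the sum of Poisson kernels
\[ u(\theta)=\sum_{i=1}^d\frac{1-|e^{-s}z_i|^2}{|e^{\ii\theta}-e^{-s}z_i|^2}=d+2\re\sum_{k\geq1}e^{-sk}u_ke^{-\ii k\theta}. \]
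By \eqref{sums}, Parseval's identity and $ke^{-sk}\leq1/s$, we have $\int u^2\ll d^2$. By \eqref{sums} and Cauchy--Schwarz, $\sup u\ll d/\sqrt s$. The $i$th kernel is $\asymp(t_i+s)/(t_i+s+\Delta_i(\theta))^2$, which gives the third estimate. It also gives $u\gg m_I/s$ on $I$, and hence the second.
\end{proof}

\section{Proof of Theorem \ref{upper}}\label{sec:upper}

In the notation above, we must prove that $d_{PF}(\lambda)\ll d\ell Q$.

\medskip
\noindent\textbf{Step 1: Constructing a block for one conjugate.}
\medskip

Let $\mu\neq\lambda$ be a conjugate, and write $z=\mu/r=e^{-\sigma+\ii\theta}$, so that $\sigma\geq\delta$. Put $N_0=L+\lceil Q\rceil$. By Dirichlet's theorem, we can fix coprime integers $p$ and $q=q(\mu)$ with
\begin{equation}\label{dirichlet}
1\leq q\leq N_0,\qquad \theta=\frac{2\pi p}q+\beta,\qquad|\beta|\leq\frac{2\pi}{qN_0}.
\end{equation}

\begin{lem}\label{single}
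There is a block killing $\mu$ and $\bar\mu$, of length
$\ll N_0+\min\big\{\frac1\sigma,\frac1{q\sqrt{\delta h}}\big\}$.
\end{lem}

\begin{proof}
Replacing $\mu$ by $\bar\mu$ if necessary, assume that $\beta\geq0$. For integers $k\geq1$ and $0\leq a<r^k$, put
\[ g=x^k-a,\qquad\alpha=1-\frac a{r^k},\qquad\zeta=\frac{g(\mu)}{g(r)}=1-\frac{1-z^k}\alpha. \]
Suppose that there are integers $j\geq L$, $M\geq2$ and real numbers $c_0,c_1$ with
\begin{gather}
\alpha\geq\max\{\delta,r^{-k/2}\},\label{alpha}\\
z^j\zeta^M=c_0+c_1\zeta,\qquad|c_0|+|c_1|\leq1-\delta.\label{close}
\end{gather}
List the polynomials $x^ig^m$ ($0\leq i<k$, $0\leq m<M$) and $x^ig^M$ ($0\leq i<j$) by degree, each weighted by its value at $r$. End the list with
\[ x^jg^M-r^jg(r)^M\big(c_0+c_1g/g(r)\big),\qquad\text{of weight }\delta r^jg(r)^M. \]
This last polynomial is almost integral and vanishes at $\mu$ and $\bar\mu$. Inequality \eqref{contract} follows from $x^kg^m=g^{m+1}+ag^m$ and \eqref{close}. The ratio of consecutive weights is $r$, except that it is $\alpha r$ at most once in every $k$ steps, and $\delta r$ at the last step. By \eqref{alpha}, we have a block of length $j+kM$. There are two ways to arrange \eqref{close}.

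\emph{Contraction.} Suppose that $k\geq L$ and $|\zeta|\leq1/3$. By the identity $\zeta^2=2(\re\zeta)\zeta-|\zeta|^2$, both $\zeta^2$ and $\zeta^3$ have the form $c_0+c_1\zeta$ with $|c_0|+|c_1|\leq7/9$. So does $z^k\zeta^2=(1-\alpha)\zeta^2+\alpha\zeta^3$. Thus \eqref{close} holds with $j=k$ and $M=2$, and the length is $3k$.

\emph{Rotation.} Suppose that
\begin{equation}\label{rotation}
\omega:=\arg\zeta\in(0,\pi/2),\qquad0<|\zeta|\leq\min\{1,e^{40\delta}\cos(\omega/2)\}.
\end{equation}
As $j$ runs through $L,\dots,L+q-1$, the angles $j\theta$ exceed $q$ equally spaced angles by amounts in $[0,2\pi/q]$. So we may choose $j$ with $j\theta+2\omega\equiv-\psi\pmod{2\pi}$ and $0<\psi\leq4\pi/q$. Put $M=2+\lceil\psi/\omega\rceil$. Then $z^j\zeta^M$ has argument in $[0,\omega)$, and hence equals $c_0+c_1\zeta$ with $c_0,c_1\geq0$. Projecting onto the direction $e^{\ii\omega/2}$ gives
\[ (c_0+c_1)|\zeta|\cos(\omega/2)\leq|z^j\zeta^M|\leq e^{-L\delta}|\zeta|^2. \]
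Hence $c_0+c_1\leq e^{(40-L)\delta}\leq1-\delta$. The length is $\ll N_0+k+k/(q\omega)$.

Contraction with $a=0$ and $k=L+\lceil2/\sigma\rceil$ gives length $\ll N_0+1/\sigma$. It remains to achieve length $\ll N:=N_0+\lceil1/(q\sqrt{\delta h})\rceil$, and for this we may assume that $N\sigma<1/100$.

\emph{Case 1: $\beta\leq\sigma/10$.} Let $k\in[N,2N]$ be a multiple of $q$, and let $a=\lfloor|\mu|^k\rfloor$. Then $\alpha\geq1-e^{-k\sigma}\geq k\sigma/2\geq\delta\geq r^{-k/2}$. Since $r^k\sigma\geq100$, we also have $|\mu^k-a|\leq1+r^kk\beta\leq r^kk\sigma/6$. Hence $|\zeta|\leq1/3$, and contraction applies.

\emph{Case 2: $Nq\beta\geq1/100$.} Take $k=q$ and $a=0$. Then $\zeta=z^q$ and $\omega=q\beta\leq2\pi\sqrt\delta$, so $\cos(\omega/2)\geq e^{-\omega^2}\geq e^{-40\delta}$. Rotation applies, and $k/(q\omega)\leq100N$.

\emph{Case 3: $\beta>\sigma/10$ and $Nq\beta<1/100$.} Put
\[ k_0=N\min\{1,q\sigma/\beta\},\qquad\alpha_0=44Nq\beta\in[\delta,1/2]. \]
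Since $\beta<1/N\leq N\sigma$, we have $k_0\geq q$. Let $k\in[k_0,2k_0]$ be a multiple of $q$. We claim that $\alpha_0\geq r^{-k/2}$. If $k_0=N$, this follows from $k\geq L$. Otherwise it follows from
\[ \frac k2\log r\geq\frac{k_0h}3\geq\frac{N^2q^2\delta h}{3Nq\beta}\geq\frac1{\alpha_0}. \]
In particular $\alpha_0r^k\geq1$, so some integer $a$ gives $\alpha\in[\alpha_0,2\alpha_0]$, and \eqref{alpha} holds.

Let $y=1-z^k=1-e^{-k\sigma+\ii k\beta}$, where $k\sigma$ and $k\beta$ are less than $1/50$. Then $\re y\geq k\sigma/2$ and $|y|^2\leq k^2(\sigma^2+\beta^2)$, so
\[ \frac{|y|^2}{\re y}\leq2k\sigma+\frac{2k\beta^2}\sigma\leq40N\beta+4Nq\beta\leq\alpha. \]
This says that $|\zeta|^2\leq\re\zeta$. Moreover $\im\zeta\geq k\beta/(2\alpha)>0$. Thus $0<|\zeta|\leq\cos\omega$, and \eqref{rotation} holds. Finally $\omega\geq\im\zeta$, so $k/(q\omega)\leq2\alpha/(q\beta)\leq176N$.
\end{proof}

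\noindent\textbf{Step 2: Constructing a block shared by many conjugates.}

\begin{lem}\label{shared}
Let $E\subset\{\lambda_2,\dots,\lambda_d\}$ be invariant under complex conjugation, and put
\[ S=\sup_\theta\sum_{\lambda_i\in E}\frac{t_i}{(t_i+\Delta_i(\theta))^2}. \]
There is a block killing $E$, of length $\ll L+d+\delta^{-1}\log(1/\delta)+S$.
\end{lem}

\begin{proof}
Put $a_i=\lambda_i/r$, and consider the Blaschke product $\Theta(z)=\prod_{\lambda_i\in E}(z-a_i)/(1-\bar a_iz)$. Let $w=e^{-\delta+\ii\theta}$. Since $t_i\geq200\delta$, we have $|a_i|<|w|$ and $|w-a_i|\gg t_i+\Delta_i(\theta)$. Hence
\[ |\Theta(w)|^{-2}=\prod_{\lambda_i\in E}\Big(1+\frac{(1-|w|^2)(1-|a_i|^2)}{|w-a_i|^2}\Big)\leq e^{C_1\delta S} \]
for an absolute constant $C_1$. By reflection, $|\Theta(z)|^2\leq e^{C_1\delta S}$ for $|z|=e^\delta$. The function
\[ \phi_k(z)=\frac1{2\pi\ii}\oint_{|w|=e^{-\delta}}\frac{\Theta(w)-\Theta(z)}{w-z}\,\frac{w^k}{\Theta(w)}\,dw \]
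is holomorphic on $|z|\leq e^\delta$, has real Taylor coefficients, and satisfies $\phi_k(a_i)=a_i^k$. On $|z|=e^\delta$ it is bounded by $\delta^{-1}e^{\delta(C_1S-k)}$. By Cauchy's estimates, its Taylor coefficients have $\ell^1$ norm at most $1/2$ whenever
\[ k\geq m:=\big\lceil d+C_1S+\delta^{-1}\log(4/\delta^2)\big\rceil. \]

Let $\nu_k$ be the least $\ell^1$ norm of a real polynomial of degree less than $m$ that agrees with $z^k$ at all these points $a_i$. As $m\geq d$, this is a norm of the vector $(a_i^k)_i$, so the sequence $\nu_k$ is bounded. For $k<m$ we have $\nu_k\leq1$. For $k\geq m$, the Taylor series of $\phi_k$ gives $\nu_k\leq\frac12\sup_l\nu_l$. Therefore $\sup_l\nu_l\leq1$, and $\nu_n\leq1/2$ for $n=m+L$. Let $c$ be a polynomial attaining $\nu_n$. The required block is given by $b_j=x^j$ and $w_j=r^j$ for $j<n$, together with $b_n=x^n-r^nc(x/r)$ and $w_n=r^n/2$.
\end{proof}

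\noindent\textbf{Step 3: Bounding the total length of the blocks.}

\begin{lem}\label{total}
There are blocks that together kill $\lambda_2,\dots,\lambda_d$, and whose total length $n_1$ satisfies $n_1+h^{-1}\log H\ll d\ell Q$.
\end{lem}

\begin{proof}
If $h>1/10$, then $L\ll Q$. Apply Lemma \ref{single} to every conjugate, and use $H\leq2^d$ and $\ell\geq\log2$.

Now let $h\leq1/10$, and use the notation of Section \ref{sec:distribution}. By Lemma \ref{energy}, $h^{-1}\log H\ll d\ell/\sqrt h\leq d\ell Q$. For an arc $I$ with $m_I>0$, let $q_I$ be the least $q(\mu)$ over the outer conjugates $\mu$ counted by $m_I$. Since $1/N_0\leq s$, it follows from \eqref{dirichlet} that each value $q$ occurs for $O(q)$ arcs. There are $O(1/s)$ arcs in all, so $\sum_Iq_I^{-2}\ll\sum_{q\leq1/s}1/q+s\ll\ell$. By Cauchy--Schwarz and Lemma \ref{energy},
\[ \sum_{\mu\text{ outer}}\frac1{q(\mu)\sqrt{\delta h}}\leq\frac Q{\sqrt h}\sum_I\frac{m_I}{q_I}\ll\frac Q{\sqrt h}\,d\sqrt{s\ell}=d\ell Q. \]
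An inner conjugate has $\sigma\geq s-\delta$, and so $1/\sigma\ll L$. Hence Lemma \ref{single} kills any set $F\subset\{\lambda_2,\dots,\lambda_d\}$ with blocks of total length
\begin{equation}\label{costF}
\ll|F|L+d\ell Q.
\end{equation}
This finishes the proof if $L\leq\ell Q$.

Suppose that $L>\ell Q$. Then $\delta^{-1/2}\ll h^{-1}\log(1/\delta)$, so $\log(1/\delta)\ll\ell$. It follows that $L\ll\ell/h$, and then that $Q\ll1/h\ll d$. Put $T=d\ell/Q$, and let $F$ consist of the outer conjugates in the arcs with $m_I>T$. By Lemma \ref{energy}, $|F|\ll d^2s/T=dhQ$, so \eqref{costF} is $\ll d\ell Q$. The same blocks kill $\bar F$.

Apply Lemma \ref{shared} to $E=\{\lambda_2,\dots,\lambda_d\}\setminus(F\cup\bar F)$. The inner conjugates contribute $\ll d/\sqrt s\leq dQ$ to $S$. An outer conjugate contributes at most $\min\{1/\delta,s/\Delta_i(\theta)^2\}$, and each arc contains at most $T$ outer members of $E$. Summing over the arcs gives $S\ll dQ+T(1/\delta+1/s)\ll d\ell Q$. Finally, $L\ll d\ell$ and $\delta^{-1}\log(1/\delta)\ll Q^2\ell\ll d\ell Q$.
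\end{proof}

Concatenate a delay of length $L$, the blocks of Lemma \ref{total}, and a final delay, to obtain a chain $(b_j,w_j)$ of length
\[ n=\big\lceil5n_0+10L+3h^{-1}\log H\big\rceil,\qquad\text{where }n_0=L+n_1. \]
Since $n_1\geq L$, we have $n\ll d\ell Q$. The polynomials $b_L,\dots,b_n$ span the multiples of $x^L$ of degree at most $n$, and $b_j$ vanishes at $\lambda_2,\dots,\lambda_d$ for $j\geq n_0$.

\medskip
\noindent\textbf{Step 4: Passing to an integral basis.}
\medskip

We now bring in $\lambda$ itself. Define
\[ \Phi=x^{2L}-\sum_{i=0}^L\gamma_ix^i,\qquad\gamma_i=\frac{\lambda^{2L-i}}{L+1},\qquad\kappa=\Lambda^{3/2}. \]
The polynomial $\Phi$ is almost integral and vanishes at $\lambda$. Hence $P$ divides $\Phi b_j$ for $j\geq n_0$.

Let $V$ be the space of real polynomials of degree at most $n+2L$. Each $y\in V$ is uniquely of the form $a+\Phi g$ with $a=\sum_{i<2L}a_ix^i$, and we set
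\[ \|y\|_*=\sum_{i<2L}|a_i|\lambda^i+\kappa\|g\|. \]
Clearly $|y(\lambda)|\leq\|y\|_*$. From \eqref{contract} and $\|x^{2L}\|_*=\Lambda^2+\kappa$ we get
\begin{equation}\label{mult}
\|xy\|_*\leq\lambda(1+\Lambda^{-1/2})\|y\|_*\qquad(\deg y<n+2L).
\end{equation}
Put $f_0=x^{2L}-\sum_{i\leq L}\lfloor\gamma_i\rfloor x^i$, and $f_j=x^jf_0$ for $j<L$.

\begin{lem}\label{basis}
There are monic $f_L,\dots,f_n\in\mathbb Z[x]$ with $\deg f_j=2L+j$, such that $P$ divides $f_n$ and
\[ \|f_j-\Phi b_j\|_*\preceq\Lambda^{-0.49}\kappa w_j\qquad(0\leq j\leq n). \]
\end{lem}

\begin{proof}
For $j<L$, the difference has degree less than $2L$ and norm at most $(L+1)\Lambda\lambda^j$, while
\begin{equation}\label{small}
\kappa w_j=\kappa r^j\geq\Lambda^{1.49}\lambda^j\qquad(j<L).
\end{equation}
For $j\geq L$, inequality \eqref{growth} gives $w_j\geq\delta^4r^L$, so that
\begin{equation}\label{large}
\Lambda^2\preceq\Lambda^{-0.49}\kappa w_j\qquad(j\geq L).
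\end{equation}
For $L\leq j<n$, obtain $f_j$ by applying Lemma \ref{round} to $\Phi b_j$, with the polynomials $x^i$ ($i<2L$) and $\Phi b_l$ ($l\leq j-L$). The error is at most $2L\Lambda^2+\kappa\sum_{l\leq j-L}w_l$, which is small enough by \eqref{growth} and \eqref{large}.

For $j=n$, apply Lemma \ref{round} to $\Phi b_n/P$, with the polynomials $x^{m-d}$ ($d\leq m<n_0+2L$) and $\Phi b_l/P$ ($n_0\leq l\leq n-L$). Let $f_n$ be $P$ times the result. The error from the second family is bounded by \eqref{growth} as before. Since $1+\Lambda^{-1/2}\leq\lambda$, inequality \eqref{mult} gives $\|x^{m-d}P\|_*\leq H\lambda^{2m}$. So the error from the first family is
\[ \preceq H\lambda^{2n_0+4L}\leq\lambda^{0.49n}\preceq w_n\leq\Lambda^{-0.49}\kappa w_n.\qedhere \]
\end{proof}

The polynomials $1,x,\dots,x^{2L-1},f_0,\dots,f_n$ form a $\mathbb Z$-basis of $V\cap\mathbb Z[x]$. Let $U\colon V\to V$ be the linear map fixing $x^i$ for $i<2L$ and sending $\Phi b_j$ to $f_j$. By Lemma \ref{basis}, the operator norm of $U-I$ is $\preceq\Lambda^{-0.49}$. Hence also
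\begin{equation}\label{U}
\|U^{-1}-I\|_*\preceq\Lambda^{-0.49}.
\end{equation}

\medskip
\noindent\textbf{Step 5: Defining the semigroup.}
\medskip

Inequalities between polynomials are meant coefficientwise. Put
\[ v=\frac{\lambda^{1-2L}\Phi}{x-\lambda}=\sum_{i<2L}\min\Big\{1,\frac{i+1}{L+1}\Big\}\lambda^{-i}x^i. \]
Then $1\leq v(\lambda)=\|v\|_*\leq2L$, and
\begin{equation}\label{order}
\pm a\leq(L+1)\|a\|_*\,v\qquad(\deg a<2L).
\end{equation}
Let $D=\lfloor\Lambda^{1.6}\rfloor$. For $j<L$ put $W_j=Dx^j$. For $L\leq j<n$, obtain $W_j$ from $\kappa w_jv$ by rounding each coefficient up, so that $\|W_j-\kappa w_jv\|_*\leq2L\Lambda^2$. By \eqref{small}, \eqref{large} and \eqref{order},
\begin{equation}\label{W}
W_j\leq\Lambda^{0.12}\kappa w_jv\quad(j<L),\qquad W_j\leq(1+\delta/8)\kappa w_jv\quad(L\leq j<n).
\end{equation}
Our generators are the following $2n+6L$ integral polynomials:
\[ x^i\quad(0\leq i<2L),\qquad x^j(D\pm f_0)\quad(0\leq j<3L),\qquad W_j\pm f_j\quad(L\leq j<n). \]
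They include $W_j\pm f_j$ for every $j<n$. All of them are positive at $\lambda$, because $W_j(\lambda)\geq\kappa w_j>\|f_j-\Phi b_j\|_*\geq|f_j(\lambda)|$.

Call an integral polynomial \emph{good} if it is congruent modulo $P$ to a non-negative integral combination of the generators in which the generator $1$ has positive coefficient.

\begin{lem}\label{good}
Let $\tau>0$, and let $y=a+\Phi g+e\in V$ be integral, where $\deg a<2L$ and $x^L$ divides $g$. Suppose that
\[ a\geq\tau v,\qquad\|a\|_*\leq\Lambda^{0.1}\tau,\qquad\kappa\|g\|\leq(1-\delta/2)\tau,\qquad\|e\|_*\leq\Lambda^{-0.4}\tau. \]
Then $y$ is good.
\end{lem}

\begin{proof}
Write $y=a'+\sum_{j\leq n}c_jf_j$ in the integral basis, with $\deg a'<2L$. By \eqref{U},
\[ a'+\Phi\sum_jc_jb_j=U^{-1}y=a+\Phi g+e',\qquad\|e'\|_*\leq\Lambda^{-0.3}\tau. \]
By \eqref{order}, $a'\geq(1-\delta/8)\tau v$. Since $g$ lies in the span of $b_L,\dots,b_n$, we also have
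\[ \kappa\sum_{j<L}|c_j|w_j\leq\Lambda^{-0.3}\tau,\qquad\kappa\sum_{j\geq L}|c_j|w_j\leq(1-\delta/2+\Lambda^{-0.3})\tau. \]
Now \eqref{W} gives $\sum_{j<n}|c_j|W_j\leq(1-\delta/4)\tau v$. Hence all $2L$ coefficients of the first bracket in
\[ y-c_nf_n=\Big(a'-\sum_{j<n}|c_j|W_j\Big)+\sum_{j<n}|c_j|\big(W_j+\operatorname{sgn}(c_j)f_j\big) \]
are positive integers. As $P$ divides $f_n$, the lemma follows.
\end{proof}

\noindent\textbf{Step 6: Showing that the semigroup is invariant.}
\medskip

Multiplying a generator by $x$ gives either the next generator in its family, or one of $x^{2L}$, $x^{3L}(D\pm f_0)$ and $x(W_j\pm f_j)$ with $L\leq j<n$. We show that these three kinds of polynomials are good.

For the first, we have
\begin{equation}\label{return}
x^{2L}=(D+f_0)+(\lfloor\gamma_0\rfloor-D)\cdot1+\sum_{i=1}^L\lfloor\gamma_i\rfloor x^i.
\end{equation}
Here $\lfloor\gamma_0\rfloor>D$, since $\gamma_0=\Lambda^2/(L+1)$. Note also that $\lfloor\gamma_1\rfloor\geq1$.

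For the second, write
\[ x^{3L}=a^\circ+(x^L+\gamma_L)\Phi,\qquad a^\circ=\sum_{i<L}\gamma_ix^{i+L}+\gamma_L\sum_{i\leq L}\gamma_ix^i. \]
Then $a^\circ\geq\Lambda^3(L+1)^{-2}v$ and $\|a^\circ\|_*=a^\circ(\lambda)=\Lambda^3$. Apply Lemma \ref{good} with
\[ \tau=\frac{D\Lambda^3}{(L+1)^2},\quad a=Da^\circ,\quad g=\pm x^{3L},\quad e=D(x^L+\gamma_L)\Phi\pm x^{3L}(f_0-\Phi). \]
Its hypotheses hold because $\Lambda^{4.6}\preceq\tau$, whereas $\kappa\|g\|\leq\Lambda^{4.5}$ by \eqref{contract}, and $\|e\|_*\preceq\Lambda^{4.1}$ by \eqref{mult}.

For the third, use $xv=\lambda v+\lambda\Lambda^{-2}\Phi$, and apply Lemma \ref{good} with
\[ \tau=\lambda\kappa w_j,\quad a=\tau v,\quad g=\pm xb_j,\quad e=\tau\Lambda^{-2}\Phi+x(W_j-\kappa w_jv)\pm x(f_j-\Phi b_j). \]
By \eqref{contract}, $\kappa\|g\|\leq(r/\lambda)\tau\leq(1-\delta/2)\tau$. By \eqref{mult}, \eqref{large} and Lemma \ref{basis}, $\|e\|_*\preceq\Lambda^{-0.49}\tau$.

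\medskip
\noindent\textbf{Step 7: Defining the primitive matrix.}
\medskip

Enumerate the generators as $y_1,y_2,\dots$. Step 6 provides non-negative integers $A_{ij}$ with
\[ \lambda y_i(\lambda)=\sum_jA_{ij}\,y_j(\lambda). \]
In the directed graph of this matrix, every generator has a path to the generator $1$. Let $A$ be the principal submatrix on the generators that can be reached from $1$. Then $A$ is irreducible. No edge leaves this set, so the numbers $y_j(\lambda)$ form a positive eigenvector of $A$, and its spectral radius is $\lambda$. By \eqref{return}, the graph of $A$ contains the cycles
\[ 1\to x\to\dots\to x^{2L-1}\to1\qquad\text{and}\qquad x\to\dots\to x^{2L-1}\to x, \]
of lengths $2L$ and $2L-1$. Hence $A$ is primitive. Its dimension is at most $2n+6L\ll d\ell Q$, which proves Theorem \ref{upper}.\qed

\begin{ex}[Pisot numbers]\label{pisot}
Let $\lambda$ be a Pisot number of degree $d\geq2$, so that $|\lambda_i|<1$ for $i\geq2$. Then $\rho<1/\lambda$, and $\lambda>1.32$ by Siegel's theorem \cite{Sie}. Theorem \ref{upper} gives
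\[ d\leq d_{PF}(\lambda)\ll d, \]
uniformly over all number fields.
\end{ex}

\section{The lower bound}\label{sec:lower}

The results of \cite{DD,Kar} show that one suitably placed eigenvalue forces a non-negative matrix to be large. We need a version that counts eigenvalues.

\begin{prop}\label{count}
Let $A$ be a real irreducible non-negative $n\times n$ matrix of spectral radius $1$, and let $0<\theta\leq1$. Suppose that $m$ eigenvalues $\mu$ of $A$, counted with multiplicity, satisfy $\re(e^{-\ii\theta}\mu)\geq1-\theta^2/16$. Then $n\geq m/(12\theta)$.
\end{prop}

\begin{proof}
After a diagonal conjugation, $A$ is stochastic, with a stationary distribution $\pi>0$. The edge weights $\pi_xA_{xy}$ have equal inflow and outflow at each vertex. Removing one cycle at a time, we write them as $\sum_\gamma c_\gamma\mathbf 1_\gamma$, where $c_\gamma>0$ and each $\gamma$ is a simple directed cycle. For $f\in\mathbb C^n$ put
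\[ \mathcal N_\gamma(f)=\sum_{x\in\gamma}|f(x)|^2,\qquad\mathcal E_\gamma(f)=\sum_{(x,y)\in\gamma}|f(y)-e^{\ii\theta}f(x)|^2. \]
With the inner product of $L^2(\pi)$, we have
\[ \mathcal N(f):=\sum c_\gamma\mathcal N_\gamma(f)=\langle f,f\rangle,\qquad\mathcal E(f):=\sum c_\gamma\mathcal E_\gamma(f)=2\langle f,f\rangle-2\re\big(e^{-\ii\theta}\langle Af,f\rangle\big). \]
By Schur triangularisation, there are $m$ orthonormal vectors on which $\langle Af,f\rangle$ takes the given eigenvalues. The non-negative form $\mathcal E$ has trace at most $m\theta^2/8$ on their span. Hence there is a subspace $Y$, with $\dim Y\geq m/2$, on which $\mathcal E\leq\theta^2\mathcal N/4$.

Call $\gamma$ \emph{short} if its length $|\gamma|$ is at most $1/\theta$, and \emph{long} otherwise. The shift along $\gamma$ is unitary, and its eigenvalues are the $|\gamma|$th roots of unity. If $\gamma$ is short, the one nearest to $e^{\ii\theta}$ is $1$, so $\mathcal E_\gamma\geq|1-e^{\ii\theta}|^2\mathcal N_\gamma\geq\theta^2\mathcal N_\gamma/2$. On $Y$, the short cycles therefore contribute at most half of $\mathcal N$. Writing $\pi'_x$ for the sum of $c_\gamma$ over the long cycles through $x$, we get
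\begin{equation}\label{half}
\sum_x\pi'_x|f(x)|^2\geq\tfrac12\mathcal N(f)\qquad(f\in Y).
\end{equation}

Let $\gamma$ be a long cycle through $x$, and put $T=\lceil1/\theta\rceil\leq|\gamma|$. For each of the $T$ consecutive vertices $y$ of $\gamma$ starting at $x$, Cauchy--Schwarz gives $|f(x)|\leq|f(y)|+\sqrt{T\mathcal E_\gamma(f)}$. Squaring and averaging over $y$ yields $|f(x)|^2\leq2\theta\mathcal N_\gamma(f)+4\theta^{-1}\mathcal E_\gamma(f)$. Summing over these cycles,
\[ \pi'_x|f(x)|^2\leq2\theta\mathcal N(f)+4\theta^{-1}\mathcal E(f)\leq3\theta\mathcal N(f)\qquad(f\in Y). \]
The form on the left has rank at most one, so its trace on $Y$ is at most $3\theta$. Taking traces in \eqref{half} gives $3\theta n\geq\frac12\dim Y\geq m/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Put $\theta=\min\{1,\sqrt{32(1-\rho)}\}$ and $m=\lfloor(d-1)/2\rfloor\geq d/4$. Choose distinct points $\mu_1,\dots,\mu_m$ in the upper half-plane near $\rho e^{\ii\theta}$, with $|\mu_j|<\rho$ and $\re(e^{-\ii\theta}\mu_j)>2\rho-1$. The real polynomial
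\[ F(z)=(z-1)z^{d-1-2m}\prod_{j=1}^m(z-\mu_j)(z-\bar\mu_j) \]
has simple roots. For large $R$, change each non-leading coefficient of $R^dF(x/R)$ by at most $2$, so that all of them become even integers and the constant term is $2$ modulo $4$. The resulting polynomial $P_R$ is irreducible by Eisenstein's criterion, and $R^{-d}P_R(Rz)\to F(z)$ as $R\to\infty$.

For large $R$, the polynomial $P_R$ therefore has a real root $\lambda\sim R$. It is a Perron number of spectral ratio less than $\rho$, and $m$ of its conjugates satisfy $\re(e^{-\ii\theta}\lambda_i/\lambda)>2\rho-1$. If $\theta=1$, the theorem follows from $d_{PF}^{irr}(\lambda)\geq d$. Otherwise $2\rho-1=1-\theta^2/16$. An integral irreducible matrix $A$ of spectral radius $\lambda$ has every $\lambda_i$ as an eigenvalue. By Proposition \ref{count} applied to $A/\lambda$, its dimension is at least
\[ \frac m{12\theta}\geq\frac d{48\sqrt{32(1-\rho)}}\geq\frac d{300\sqrt{1-\rho}}.\qedhere \]
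\end{proof}

\section{Questions}\label{sec:questions}

The factor $\ell$ enters our proof only when $\lambda$ is close to $1$. The ratio of the two bounds in Corollary \ref{extremal} is unbounded only if $d\to\infty$ and $\rho\to1$ together.

\begin{question}\label{q:log}
Does $d_{PF}(\lambda)\ll d/\sqrt{1-\rho}$ hold for all Perron numbers?
\end{question}

For Pisot numbers the order of growth is now known, but the constant is not.

\begin{question}
Is $d_{PF}(\lambda)-d$ bounded as $\lambda$ ranges over the Pisot numbers?
\end{question}

\begin{thebibliography}{WW26}

\bibitem[Bab86]{Bab} L. Babai. On Lov\'asz' lattice reduction and the nearest lattice point problem. \emph{Combinatorica}, 6:1--13, 1986.

\bibitem[Bil97]{Bil} Y. Bilu. Limit distribution of small points on algebraic tori. \emph{Duke Math. J.}, 89:465--476, 1997.

\bibitem[BL02]{BL} M. Boyle and D. Lind. Small polynomial matrix presentations of nonnegative matrices. \emph{Linear Algebra Appl.}, 355:49--70, 2002.

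\bibitem[CJM06]{CJM} W. Czaja, P. Jaming, and M. Matolcsi. An efficient algorithm for positive realizations. arXiv:math/0612551, 2006.

\bibitem[DD46]{DD} N. Dmitriev and E. Dynkin. On characteristic roots of stochastic matrices. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 10:167--184, 1946.

\bibitem[Dim19]{Dim} V. Dimitrov. A proof of the Schinzel--Zassenhaus conjecture on polynomials. arXiv:1912.12545, 2019.

\bibitem[FR06]{FR} C. Favre and J. Rivera-Letelier. \'Equidistribution quantitative des points de petite hauteur sur la droite projective. \emph{Math. Ann.}, 335:311--361, 2006.

\bibitem[Kar51]{Kar} F. I. Karpelevi\v c. On the characteristic roots of matrices with nonnegative elements. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 15:361--383, 1951.

\bibitem[Lin84]{Lin} D. Lind. The entropies of topological Markov shifts and a related class of algebraic integers. \emph{Ergodic Theory Dynam. Systems}, 4:283--300, 1984.

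\bibitem[MS21]{MS} J. McKee and C. Smyth. \emph{Around the Unit Circle}. Springer, 2021.

\bibitem[RZ26]{RZ} A. Rafiqi and A. Zeytin. Thurston's legacy at the interface of surface dynamics, train tracks, and arithmetic. arXiv:2610.13347, 2026.

\bibitem[Sie44]{Sie} C. L. Siegel. Algebraic integers whose conjugates lie in the unit circle. \emph{Duke Math. J.}, 11:597--602, 1944.

\bibitem[Thu14]{Thu} W. Thurston. Entropy in dimension one. In \emph{Frontiers in Complex Dynamics}. Princeton University Press, 2014.

\bibitem[WW26]{WW} Z. W. Wang and A. Wilkinson. Smale fittings of minimal entropy in dimension at least six. arXiv:2612.00799, 2026.

\bibitem[Yaz21a]{Yaz1} M. Yazdi. Lower bound for the Perron--Frobenius degrees of Perron numbers. \emph{Ergodic Theory Dynam. Systems}, 41:1264--1280, 2021.

\bibitem[Yaz21b]{Yaz2} M. Yazdi. Non-negative integral matrices with given spectral radius and controlled dimension. \emph{Ergodic Theory Dynam. Systems}, doi:10.1017/etds.2021.93; arXiv:2101.09268, 2021.

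\end{thebibliography}

\end{document}
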